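\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,stmaryrd}

\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\PDL}{\ensuremath{\mathrm{PDL}}}
\newcommand{\LPDL}{\ensuremath{\mathrm{LPDL}}}
\newcommand{\Frag}{\ensuremath{\mathrm{LCPDL}_{+}}}
\newcommand{\lop}{\mathrm{loop}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\strA}{\mathfrak{A}}
\newcommand{\strU}{\mathfrak{U}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}\ }
\theoremstyle{plain}
\newtheorem*{mainresult}{Theorem (Main result)}

\title{Ranks Instead of Cacti: A Short Proof for Finite Satisfiability
of a Fragment of PDL with Loops}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Ranks Instead of Cacti}
\authorrunning{Claude}
\Copyright{Claude}
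\ccsdesc{Theory of computation~Modal and temporal logics}
\keywords{PDL, loop operator, finite satisfiability, order constraints}

\begin{document}
\maketitle

\begin{abstract}
The formula $\lop(\pi)$ extends Propositional Dynamic Logic with the
statement that the program $\pi$ can lead from the current world back to it.
Bednarczyk and Swoboda recently proved that finite satisfiability is
$\ExpTime$-complete for $\Frag$, the logic with converse and loops in which
every negated non-atomic loop has the form $\lop(\pi^+)$. Their argument
combines cactus-like unravellings, two-way tree automata, context-free
pumping and a folding procedure.

We give a short and elementary proof of the same theorem. We express the
absence of forbidden cycles by numerical ranks, which reduces the problem to
finding a finite set of tuples that meets some order constraints. We decide
the latter by type elimination, keeping only the logarithms of the distances
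between the numbers. No games or automata on infinite objects are involved,
and a doubly exponential bound on the size of models comes for free.
\end{abstract}

\section{Introduction}\label{sec:intro}

\topic{PDL}
Propositional Dynamic Logic ($\PDL$) is the modal logic whose modalities are
indexed by regular expressions, called programs. Every satisfiable
$\PDL$-formula has a finite model, and satisfiability is
$\ExpTime$-complete~\cite{FL79,Pratt79}. Pratt's algorithm is particularly
simple: it lists exponentially many descriptions of worlds and keeps
discarding those that lack a witness.

\topic{Loops and finite-model reasoning}
Adding the operator $\lop(\pi)$ gives the logic $\LPDL$, whose satisfiability
problem Danecki placed in $\ExpTime$~\cite{Danecki84}. The finite model
property is lost, since a formula can give every reachable world a successor
while prohibiting cycles. Whether \emph{finite} satisfiability of $\LPDL$ is
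decidable is open. Bednarczyk and Swoboda~\cite{BS26}, extending their
workshop paper~\cite{BS26dl}, settled the question for the fragment $\Frag$.
It allows converse and arbitrary positive loops, whereas negated loops must be
of the form $\neg\lop(e)$, for an action $e$, or $\neg\lop(\pi^+)$.

\topic{Related work}
The only earlier proof that we know of is the one in~\cite{BS26}. It unravels
a finite model into an infinite cactus and recognises suitable cacti by
two-way alternating parity tree automata. It then extracts a regular cactus
by Rabin's basis theorem, bounds its \emph{traces} by applying Ogden's lemma
to a grammar of walks, and folds it into a finite structure. We use none of
its lemmas, but our argument has several other ancestors.
\begin{itemize}
\item Our ranks count progress towards a forbidden behaviour. So do the
traces of~\cite{BS26} and, before them, the bounded signatures in
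Boja\'nczyk's work on finite models of the two-way $\mu$-calculus~\cite{Boj02}.
\item Replacing numbers by their relative order and excluding infinite chains
is standard for logics and games with order
constraints~\cite{DD07,LOS20,DQ25,EFK21} and in termination
analysis~\cite{BenAmram10}. Closest to our Section~\ref{sec:soundness} are
Exibard, Filiot and Khalimov~\cite{EFK21}, who turn order constraints into
actual numbers on the fly. The exponential spacing that we use is familiar
from Ehrenfeucht--Fra\"iss\'e games on linear orders.
\item Section~\ref{sec:completeness} lists objects by seniority, as in latest
appearance records~\cite{GH82} and Piterman's version of Safra's
construction~\cite{Piterman07}. It then makes lexicographically least
choices, as in the signature argument for positional determinacy~\cite{EJ91}.
\end{itemize}

\topic{Our results}
We reprove the theorem of Bednarczyk and Swoboda in full.

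\begin{mainresult}
Finite satisfiability of $\Frag$-formul\ae{} is $\ExpTime$-complete.
\end{mainresult}

The idea is to let the worlds carry numbers. In a finite structure, the
cycles prohibited by $\neg\lop(\pi^+)$ are absent precisely when certain
\emph{ranks} can be assigned to the worlds. Once the ranks are there, any edge
that respects them is harmless, so a required cycle can be built one edge at
a time, by comparing numbers. What remains is to decide whether finitely many
numbers suffice (Section~\ref{sec:systems}). For this we record, for each
interval between two current numbers, the logarithm of the room that it
needs. We show that these logarithms can be kept exponentially bounded
(Section~\ref{sec:completeness}) and that actual numbers can be recovered
from them (Section~\ref{sec:soundness}). The algorithm is then an elimination
procedure in the style of Pratt.

The only external result behind our upper bound is the translation of regular
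expressions into NFAs. The lower bound is inherited from $\PDL$.

\section{Preliminaries}\label{sec:prelim}

\topic{The logic}
A \emph{structure} $\strA$ has a set $A$ of worlds, a set
$P^\strA\subseteq A$ for each proposition~$P$, and a relation
$e^\strA\subseteq A\times A$ for each action $e$. The programs and the
formul\ae{} of $\Frag$ are
\begin{align*}
\pi,\rho &\Coloneqq e \mid \inv e \mid P? \mid \top? \mid \pi\circ\rho
   \mid \pi\cup\rho \mid \pi^* \mid \pi^+,\\
\varphi,\psi &\Coloneqq P \mid \neg P \mid \varphi\land\psi \mid
   \varphi\lor\psi \mid \langle\pi\rangle\varphi \mid [\pi]\varphi \mid
   \lop(\pi) \mid \neg\lop(e) \mid \neg\lop(\pi^+).
\end{align*}
A program $\pi$ denotes a binary relation $\sem\pi$ on $A$. The
\emph{letters} $e$, $\inv e$, $P?$ and $\top?$ denote $e^\strA$, its converse,
the identity on $P^\strA$ and the identity on $A$. The operators denote
composition, union, reflexive-transitive closure and transitive closure. The
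formula $\langle\pi\rangle\varphi$ (resp.\ $[\pi]\varphi$) holds at $u$ if
$\varphi$ holds at some (resp.\ every) $v$ with $(u,v)\in\sem\pi$, and
$\lop(\pi)$ holds at $u$ if $(u,u)\in\sem\pi$. A formula is \emph{finitely
satisfiable} if it holds at some world of a finite structure. Reversing all
compositions in $\pi$ and swapping each $e$ with $\inv e$ gives a program
$\inv\pi$ that denotes the converse of $\sem\pi$.

\topic{Normal form}
A \emph{specification} consists of a proposition $P_0$, a Boolean combination
$\beta$ of propositions, and finitely many \emph{rules} of three kinds:
\[
\underbrace{P\to\lop(\pi)}_{\text{demand}},\qquad
\underbrace{P\to\neg\lop(\pi^+)}_{\text{ban}},\qquad
\underbrace{P\to\neg\lop(e)}_{\text{atomic ban}}.
\]
Its \emph{models} are the structures in which $P_0$ holds somewhere, while
$\beta$ and the rules hold everywhere. Modalities are not needed, because
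converse lets us express them by loops.

\begin{lemma}\label{lem:normal}
Given an $\Frag$-formula $\varphi$, one can compute in polynomial time a
specification such that $\varphi$ and the specification have models over the
same sets of worlds.
\end{lemma}
\begin{proof}
A walk can always be retraced, so
\[
\langle\pi\rangle P\;\equiv\;\lop(\pi\circ P?\circ\inv\pi)
\;\equiv\;\lop\big((\pi\circ P?\circ\inv\pi)^+\big).
\]
For each subformula $\chi$ of $\varphi$ take fresh propositions $X_\chi$ and
$Y_\chi$. Put $P_0\coloneqq X_\varphi$, and require
$Y_\chi\leftrightarrow\neg X_\chi$ and $X_\chi\to\chi'$ everywhere, with
$\chi'$ defined as follows. Literals, loops and negated loops are unchanged,
and
\begin{align*}
(\psi\land\theta)'&\coloneqq X_\psi\land X_\theta, &
(\langle\pi\rangle\psi)'&\coloneqq\lop(\pi\circ X_\psi?\circ\inv\pi),\\
(\psi\lor\theta)'&\coloneqq X_\psi\lor X_\theta, &
([\pi]\psi)'&\coloneqq\neg\lop\big((\pi\circ Y_\psi?\circ\inv\pi)^+\big).
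\end{align*}
Every requirement is either Boolean or a rule, and the two formul\ae{} on the
right express $\langle\pi\rangle X_\psi$ and $[\pi]X_\psi$. A model of
$\varphi$ becomes a model of the specification once $X_\chi$ is interpreted
as $\chi$ and $Y_\chi$ as its complement. Conversely, in a model of the
specification $X_\chi$ implies $\chi$, by induction on $\chi$.
\end{proof}

\topic{Rankings}
We work with directed graphs in which some edges are declared \emph{strict}.
A \emph{cycle} is a closed walk. A \emph{ranking} assigns numbers to vertices
so that they never increase along an edge and decrease along every strict
edge.

\begin{lemma}\label{lem:ranking}
A graph with a ranking has no cycle through a strict edge. Conversely, a graph
with $N<\infty$ vertices and no such cycle has a ranking with values in
$\{1,\dots,N\}$.
\end{lemma}
\begin{proof}
The first part is clear. For the second, map each vertex to the number of
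vertices reachable from it, itself included.
\end{proof}

\topic{Product graphs}
For each demand and each ban $\delta$ of a specification, apply Thompson's
construction~\cite{Thompson68} to its program ($\pi$ for a demand, $\pi^+$ for
a ban). This gives an equivalent NFA of linear size over the letters, with one
initial state $\iota_\delta$ and one final state $f_\delta$, the latter
without outgoing transitions. We read $\varepsilon$-transitions as $\top?$.
Let $(Q,\Delta)$ be the disjoint union of these NFAs, extended with a
\emph{strict} transition $(f_\delta,P?,\iota_\delta)$ for each ban
$\delta=(P\to\neg\lop(\pi^+))$.

The \emph{product graph} of a structure $\strA$ has the vertex set
$A\times Q$. It has an edge $(u,q)\to(v,q')$ whenever $(q,\sigma,q')\in\Delta$
and $(u,v)\in\sem\sigma$ for some letter $\sigma$. The edge is strict if the
transition is. Thus $(u,v)$ belongs to the program of $\delta$ if and only if
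some path without strict edges leads from $(u,\iota_\delta)$ to
$(v,f_\delta)$.

\begin{lemma}\label{lem:bans}
All bans hold throughout $\strA$ if and only if no cycle of its product graph
passes through a strict edge.
\end{lemma}
\begin{proof}
If the ban $\delta=(P\to\neg\lop(\pi^+))$ fails at $u$, there is a path from
$(u,\iota_\delta)$ to $(u,f_\delta)$, and a strict edge closes it. Conversely,
a cycle through a strict edge stays within the states of a single ban
$\delta$. Cutting it at its strict edges yields worlds
$u_0,\dots,u_m=u_0$ in $P^\strA$, with $m\geq1$ and
$(u_j,u_{j+1})\in\sem{\pi^+}$ for all $j<m$. As $\sem{\pi^+}$ is transitive,
$\delta$ fails at $u_0$.
\end{proof}

\begin{center}
\fbox{\parbox{0.95\linewidth}{\textbf{Proviso.}
We fix a formula $\varphi$, its specification and $(Q,\Delta)$, and ignore all
propositions and actions that do not occur in the specification. Adding the
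demand $P_0\to\lop(\top?)$ if necessary, we assume that $Q\neq\emptyset$.
We write $\V$ for the set of rationals strictly between $0$ and $1$.}}
\end{center}

\section{Order Systems: Describing Finite Models by Numbers}\label{sec:systems}

We first build a single infinite structure $\strU$ that obeys all bans and
has room for every finite model. A \emph{profile} $x$ consists of a set
$\lambda_x$ of propositions, \emph{ranks} $r_x\colon Q\to\V$, and a
\emph{name} $\nu_x\in\V$. A pair $(x,y)$ of profiles \emph{respects} a letter
$\sigma$ if $r_x(q)\geq r_y(q')$ for every $(q,\sigma,q')\in\Delta$, with
strict inequality for strict transitions.

\begin{definition}[The structure $\strU$]
The worlds of $\strU$ are the profiles $x$ such that $\lambda_x$ satisfies
$\beta$ and $(x,x)$ respects $\top?$ and each $P?$ with $P\in\lambda_x$. The
propositions true at $x$ are those in $\lambda_x$. We put $(x,y)\in e^\strU$
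if $(x,y)$ respects $e$ and $(y,x)$ respects $\inv e$, unless $x=y$ and there
is an atomic ban $P\to\neg\lop(e)$ with $P\in\lambda_x$. A finite set of
worlds of $\strU$ is \emph{good} if it contains a world satisfying $P_0$ and
all demands hold throughout the substructure that it induces.
\end{definition}

\begin{lemma}\label{lem:good}
Every good set induces a model of the specification. If the specification has
a finite model, then a good set exists.
\end{lemma}
\begin{proof}
Every induced substructure of $\strU$ satisfies $\beta$ and the atomic bans
by definition. It satisfies the bans by Lemmas~\ref{lem:ranking}
and~\ref{lem:bans}, since $(x,q)\mapsto r_x(q)$ is a ranking of its product
graph. This proves the first claim.

Let $\strA$ be a finite model. By the same two lemmas its product graph has a
ranking $r$, which we rescale to take values in $\V$. Send each $u\in A$ to
the profile made of the propositions true at $u$, the ranks $r(u,\cdot)$, and
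a name used for no other world. As $r$ is a ranking, these profiles are worlds
of $\strU$, and the images of $e$-edges respect the required letters. The map
is injective, so only a self-loop of $\strA$ can become a self-loop, and no
atomic ban excludes it. Hence the map preserves all edges and the truth values
of all propositions. It therefore preserves every $\lop(\pi)$, and its image
is good.
\end{proof}

\topic{Order systems}
Let $C$ be a finite set of \emph{control states} and let $k\geq1$. A
\emph{configuration} is an element of $C\times\V^k$, and its $k$ numbers are
its \emph{entries}. The \emph{type} of a configuration, or of a pair of
configurations, records the control states and the outcome ($<$, $=$ or $>$)
of comparing any two of the entries involved.

\begin{definition}[Order system]
An \emph{order system} consists of $C$, $k$ and binary relations
$R_1,\dots,R_n$ on configurations, where $n\geq1$ and membership in $R_i$
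depends only on the type of a pair. Each $R_i$ is given by its list of types.
A \emph{solution} is a finite non-empty set $S$ of configurations such that
for all $c\in S$ and $i\leq n$ there is $c'\in S$ with $(c,c')\in R_i$.
\end{definition}

To express goodness in this way, we follow each demanded cycle edge by edge,
remembering the world at which it has to end. One more number, which decreases
at every step, makes sure that it does end.

\begin{lemma}\label{lem:reduction}
One can compute, in time exponential in $|\varphi|$, an order system with $k$,
$n$ and $\log|C|$ polynomial in $|\varphi|$ that has a solution if and only if
a good set exists. Moreover, a solution $S$ yields a good set of size at most
$|S|$.
\end{lemma}
\begin{proof}
Configurations are the tuples $(x,y,q,d)$, where $x,y$ are profiles, $q\in Q$
and $d\in\V$. The control state is $(\lambda_x,\lambda_y,q)$, and there are
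$k=2|Q|+3$ entries. Such a tuple stands for a walk that is currently at $y$,
in state $q$, and has to end at $x$. We use the following relations between
$(x,y,q,d)$ and $(x',y',q',d')$, each of which also requires $x,y,x',y'$ to be
worlds of $\strU$.
\begin{description}
\item[(Init)] $P_0\in\lambda_{y'}$.
\item[(Start$_\delta$)] For each demand $\delta=(P\to\lop(\pi))$: if
$P\in\lambda_y$, then $x'=y'=y$ and $q'=\iota_\delta$.
\item[(Step)] Either $y=x$ and $q$ is a final state, or else $x'=x$, $d'<d$,
and $(y,q)\to(y',q')$ is an edge of the product graph of $\strU$.
\end{description}
Each condition can be read off the type of the pair in polynomial time. There
are at most $|C|^2(2k)^{2k}$ such types, which gives the time bound.

Let $F$ be a good set, and fix $d_0<d_1<\cdots$ in $\V$. Let $S$ consist of
the tuples $(x,y,q,d_m)$ with $x,y\in F$ such that, in the product graph of
the substructure induced by $F$, the distance from $(y,q)$ to the set
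$\{(x,f)\mid f\text{ final}\}$ is $m<\infty$. This set is finite. It contains
$(y,y,f,d_0)$ for every $y\in F$ and every final $f$, so it is non-empty and
has witnesses for (Init). It has witnesses for (Start$_\delta$) because
$\delta$ holds throughout $F$. For (Step), move one edge along a shortest
path, or stay put if $m=0$.

Conversely, let $S$ be a solution and let $F$ be the set of the second
components of its members. By (Init), $F$ contains a world satisfying $P_0$.
Take a demand $\delta=(P\to\lop(\pi))$ and $y\in F$ with $P\in\lambda_y$. By
(Start$_\delta$), $S$ contains some $(y,y,\iota_\delta,d)$. Apply (Step)
repeatedly. As $S$ is finite, the last component cannot decrease forever, so
we arrive at a tuple $(y,y,f,d')$ with $f$ final. The path that we followed
visits only worlds of $F$ and never leaves the NFA of $\delta$. Thus
$f=f_\delta$, and $y$ satisfies $\lop(\pi)$ within $F$.
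\end{proof}

\topic{Certificates}
The \emph{points} of a configuration, or of a pair of configurations, are its
entries together with $0$ and $1$. Its \emph{intervals} are the sets $[u,v]$
for points $u<v$. Objects of the same type have their points matched by a
unique increasing bijection, so we may also speak of the points and intervals
of a type. If $\tau$ is the type of $(c,c')$, we write $\tau^-$ and $\tau^+$
for the types of $c$ and $c'$, and regard their intervals as intervals of
$\tau$. Put
\[
\ell\coloneqq(2k+2)^2\qquad\text{and}\qquad D\coloneqq n\,|C|\,\ell^{2\ell},
\]
and note that a pair of configurations has at most $\ell$ intervals.

\begin{definition}[Certificate]
A \emph{tile} $(\tau,h)$ consists of the type $\tau$ of a pair of
configurations and a map $h$ from the intervals of $\tau$ to $\{1,\dots,D\}$
such that $h(J)<h(I)$ whenever $J\subsetneq I$. A tile $(\tau',h')$ is an
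\emph{$i$-successor} of $(\tau,h)$ if $\tau'$ is a type of $R_i$,
$(\tau')^-=\tau^+$, and $h'(I)\leq h(I)$ for each interval $I$ of this common
type. A \emph{certificate} is a non-empty set of tiles in which every member
has an $i$-successor for every $i\leq n$.
\end{definition}

Intuitively, $h(I)$ asks for $I$ to have length at least $2^{h(I)-D}$. For an
example, consider the system with one entry whose only relation says that the
entry decreases. It has no solution. It has no certificate either, since the
value of $h$ on the interval from $0$ to the current entry would drop with
every successor. The next theorem, proved in
Sections~\ref{sec:completeness} and~\ref{sec:soundness}, shows that this is no
coincidence.

\begin{theorem}\label{thm:char}
An order system has a solution if and only if it has a certificate.
\end{theorem}

It leads to the following algorithm.

\begin{center}
\fbox{\parbox{0.95\linewidth}{\textbf{A decision procedure for $\Frag$ over
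finite structures}
\begin{enumerate}
\item Turn $\varphi$ into a specification, and the latter into an order
system (Lemmas~\ref{lem:normal} and~\ref{lem:reduction}).
\item List all tiles. As long as some listed tile has no listed $i$-successor
for some $i$, remove it.
\item Accept if and only if some tile remains.
\end{enumerate}}}
\end{center}

\begin{theorem}\label{thm:main}
Finite satisfiability of $\Frag$-formul\ae{} is $\ExpTime$-complete.
\end{theorem}
\begin{proof}
No member of a certificate is ever removed, and the remaining tiles form a
certificate if there are any. The procedure is thus correct by
Lemmas~\ref{lem:normal}, \ref{lem:good} and~\ref{lem:reduction} and
Theorem~\ref{thm:char}. There are at most $|C|^2(2k)^{2k}D^\ell$ tiles. This
number is exponential in $|\varphi|$, because $k$, $\ell$, $\log|C|$ and
$\log D$ are polynomial, and Step~2 takes time polynomial in it.

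For hardness, recall that test-free $\PDL$ has the finite model property and
an $\ExpTime$-hard satisfiability problem~\cite{FL79}. Its formul\ae{} belong
to $\Frag$ once negations are pushed inwards.
\end{proof}

\section{Completeness: From Solutions to Certificates}\label{sec:completeness}

Fix a solution $S$. It may be huge, so we shall select at most exponentially
many of its transitions. The selection must ensure that no interval can shrink
forever when the selected transitions are composed. We achieve this by
ordering the intervals by seniority and keeping the senior ones as short as
possible.

\topic{Records and moves}
A \emph{record} $(c,L)$ is a configuration $c$ with a list $L$ of all its
intervals, without repetitions. The type of a record, or of a pair of records,
is the type of the underlying configurations together with the order in which
the intervals are listed.

If an interval $I$ contains an interval of a configuration $c'$, then it
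contains a largest one, which we call the \emph{trim} of $I$ to $c'$. Given
$(c,L)$ and $c'$, we form a record $(c',L')$ as follows.
\begin{enumerate}
\item Replace each item of $L$ by its trim to $c'$, deleting the items that
have none.
\item Delete every item that repeats an earlier one.
\item Append the missing intervals of $c'$, sorted lexicographically by their
endpoints.
\end{enumerate}
The pair $((c,L),(c',L'))$ is a \emph{move}. Being a move depends only on the
type. A move \emph{keeps $p$ items} if $L$ has at least $p$ items and none of
the first $p$ is deleted. Two facts are immediate.
\begin{description}
\item[(M1)] If a move keeps $p$ items, then for each $j\leq p$ the $j$-th item
of $L'$ is contained in the $j$-th item of $L$.
\item[(M2)] If the $j$-th item of $L$ has a trim, then the trim occupies a
position $j'\leq j$ in $L'$, and $j'=j$ only if the move keeps $j$ items.
\end{description}

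\topic{The selection}
The \emph{weight} of $(c,L)$ is the sequence of the lengths of the items of
$L$. Consider the records $(c,L)$ with $c\in S$. For each type that occurs
among them, pick one of that type with lexicographically least weight and call
it the \emph{representative} of the type. For each representative $(c,L)$ and
each $i\leq n$, pick $c'\in S$ with $(c,c')\in R_i$, and call the resulting
move $((c,L),(c',L'))$ \emph{selected}.

\begin{lemma}\label{lem:stable}
Let $a_0,a_1,\dots$ be records, not necessarily over $S$, such that each
$(a_t,a_{t+1})$ has the type of a selected move. Let
$I_0\supseteq I_1\supseteq\cdots$, where $I_t$ is an interval of $a_t$. Then
this sequence is eventually constant.
\end{lemma}
\begin{proof}
Let $p\geq0$ be the largest number such that all but finitely many of the
moves $(a_t,a_{t+1})$ keep $p$ items.

\smallskip\noindent\emph{The first $p$ items stabilise.}
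For large $t$, let $w_t$ consist of the first $p$ terms of the weight of the
representative of the type of $a_t$. Consider a selected move $(b,b')$ of the
same type as $(a_t,a_{t+1})$. Here $b$ is that representative. By (M1), the
first $p$ terms of the weight of $b'$ are termwise at most $w_t$, and one of
them is smaller if the move changes one of the first $p$ items. Passing from
$b'$ to the representative of its type does not increase the weight
lexicographically. Hence $w_{t+1}\leq_{\mathrm{lex}}w_t$, and the inequality
is strict if the first $p$ items of $a_t$ and $a_{t+1}$ differ. There are only
finitely many representatives. So, from some moment on, the first $p$ items of
$a_t$ are fixed intervals $J_1,\dots,J_p$.

\smallskip\noindent\emph{The sequence $(I_t)$ ends in one of them.}
Fix $t$. Put $K_t\coloneqq I_t$, and for $s\geq t$ let $K_{s+1}$ be the trim
of $K_s$ to the configuration of $a_{s+1}$. By induction, $K_s$ exists and
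$I_t\supseteq K_s\supseteq I_s$. By (M2), the position of $K_s$ in the list of
$a_s$ never increases, so it settles at some value $j$. By (M2) again, all
later moves keep $j$ items, whence $j\leq p$. Therefore
\[
I_t\;\supseteq\;J_j\;\supseteq\;I_s\qquad\text{for all sufficiently large }s.
\]
Some $j\leq p$ arises in this way for infinitely many $t$. Then $J_j$ is
contained in every $I_t$, and so $I_s=J_j$ for all sufficiently large $s$.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
An order system that has a solution has a certificate.
\end{lemma}
\begin{proof}
Define a graph $H$ whose vertices are the pairs $(\mu,I)$, where $\mu$ is a
selected move and $I$ is an interval of its pair of configurations. It has
\begin{itemize}
\item a strict edge $(\mu,I)\to(\mu,J)$ whenever $J\subsetneq I$, and
\item a non-strict edge $(\mu,I)\to(\mu',I')$ whenever the second record of
$\mu$ and the first record of $\mu'$ have the same type, and $I$ and $I'$ are
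corresponding intervals of these two records.
\end{itemize}
There are at most $|C|\,k^k\,\ell!$ representatives, so $H$ has at most
$n\,|C|\,k^k\,\ell!\,\ell\leq D$ vertices.

Suppose that a cycle of $H$ passes through a strict edge. It also has a
non-strict edge, as strict edges alone form no cycle. Travel around it forever
and cut the journey at the non-strict edges. This yields selected moves
$\mu_0,\mu_1,\dots$, where $\mu_t$ is entered at an interval of its first
record and left at a subinterval that is an interval of its second record. The
inclusion is proper for infinitely many $t$. Since $\V$ is dense and has no
endpoints, we can successively choose records $a_0,a_1,\dots$ such that
$(a_t,a_{t+1})$ has the type of $\mu_t$. Let $I_t$ be the interval of $a_t$
that corresponds to the one at which $\mu_t$ is entered. Then
$I_0\supseteq I_1\supseteq\cdots$ with infinitely many proper inclusions,
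contrary to Lemma~\ref{lem:stable}.

By Lemma~\ref{lem:ranking}, $H$ thus has a ranking $h$ with values in
$\{1,\dots,D\}$. For a selected move $\mu$, let $\tau_\mu$ be the type of its
pair of configurations. Thanks to the strict edges,
$(\tau_\mu,h(\mu,\cdot))$ is a tile. Given $\mu$ and $i$, let $\mu'$ be the
move selected for $i$ at the representative of the type of the second record
of $\mu$. Thanks to the non-strict edges, the tile of $\mu'$ is an
$i$-successor of the tile of $\mu$. These tiles therefore form a certificate.
\end{proof}

\section{Soundness: From Certificates to Solutions}\label{sec:soundness}

We now put the tiles on the finite grid
$G\coloneqq\{j\cdot2^{-D}\mid 0\leq j\leq2^D\}$. A \emph{placement} of a tile
$(\tau,h)$ is a partial map $g$ from the points of $\tau$ to $G$ that sends
the least point to $0$ and the greatest to $1$, and satisfies
\[
g(w)-g(u)\;\geq\;2^{h[u,w]-D}\qquad\text{for all $u<w$ in its domain.}
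\]
A total placement is strictly increasing, so it determines a pair of
configurations of type $\tau$. We say that this pair \emph{realises} the tile.

\begin{lemma}\label{lem:extend}
Every placement extends to a total one.
\end{lemma}
\begin{proof}
It suffices to place one more point $v$. We put it as low as possible:
\[
g(v)\coloneqq\max\big\{\,g(u)+2^{h[u,v]-D}\;\big|\;
   u<v\text{ is already placed}\,\big\}.
\]
This is a multiple of $2^{-D}$ and is far enough from all smaller placed
points. Let $u$ attain the maximum, and let $w>v$ be placed. Both $h[u,v]$ and
$h[v,w]$ are at most $h[u,w]-1$, so
\[
g(w)-g(v)\;\geq\;2^{h[u,w]-D}-2^{h[u,v]-D}\;\geq\;2^{h[v,w]-D}.
\]
In particular $g(v)<1$, and hence $g(v)\in G$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
An order system that has a certificate has a solution whose entries all lie
in $G$.
\end{lemma}
\begin{proof}
Let $S$ be the set of all $c'$ such that some pair $(c,c')$ realises a tile of
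the certificate. It is finite, as $G$ is. It is non-empty by
Lemma~\ref{lem:extend}, because $h\leq D$ allows us to place the two extreme
points of any tile at $0$ and $1$.

Let $(c,c')$ realise a tile $(\tau,h)$ of the certificate, let $i\leq n$, and
take an $i$-successor $(\tau',h')$ in the certificate. Send the points of
$(\tau')^-=\tau^+$ to the corresponding points of $c'$. This is a placement of
$(\tau',h')$, since $h'\leq h$ on the intervals concerned. Extending it by
Lemma~\ref{lem:extend}, we get a pair $(c',c'')$ that realises $(\tau',h')$.
Thus $c''\in S$ and $(c',c'')\in R_i$.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} establish
Theorem~\ref{thm:char}, and with it Theorem~\ref{thm:main}. They also bound
the size of models.

\begin{corollary}
Every finitely satisfiable $\Frag$-formula $\varphi$ has a model whose size is
at most doubly exponential in $|\varphi|$.
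\end{corollary}
\begin{proof}
The solution from Lemma~\ref{lem:sound} has at most $|C|\cdot2^{Dk}$ elements.
Apply Lemmas~\ref{lem:reduction}, \ref{lem:good} and~\ref{lem:normal}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We obtained the $\ExpTime$ bound for $\Frag$ over finite structures by
reducing it to order systems and solving those by type elimination. The
restriction to negated loops of the form $\lop(\pi^+)$ enters the argument in
one place: Lemma~\ref{lem:bans} needs transitivity to turn a cycle with
several strict edges into a violation of a ban. For an arbitrary negated loop,
only the cycles with exactly one strict edge are forbidden, and rankings do
not express this. Our proof therefore does not settle finite satisfiability
for the whole of $\LPDL$.

\end{document}
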